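\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LH}{{\mathcal L}(H)}
\newcommand{\Rat}{{\mathcal R}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Intersections of $n$ spectral disks]{The spectral constant of an intersection of $n$ disks of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ closed disks of the Riemann sphere be spectral sets for a Hilbert space
operator $A$. We show that their intersection is a complete $K$-spectral set for
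$A$ with $K\le\sqrt{n^2+1}$. This replaces the bound $n+n(n-1)/\sqrt3$ of Badea,
Beckermann and Crouzeix. It is within $1/(2n)$ of the best possible, because the
optimal constant for scalar functions is exactly $n$. We also show that every fixed
circular domain with $n\ge3$ boundary circles has a scalar constant strictly smaller
than $n$, which answers a question of G.~Tsikalas in the negative.
\end{abstract}

\maketitle

\section{Introduction and the statement of the main results}

For a closed proper subset $X$ of the Riemann sphere $\overline\C$, let $\Rat(X)$ be
the algebra of rational functions with poles off $X$. For a matrix
$F\in M_m(\Rat(X))$ put $\|F\|_X=\max_{z\in X}\|F(z)\|$.

\medskip
\noindent{\bf Spectral and complete spectral sets.}
Let $A\in\LH$ be a bounded operator on a complex Hilbert space, with
$\sigma(A)\subset X$. Applying the functional calculus to each entry of $F$ gives an
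operator $F(A)$ on $H^m$. One calls $X$ a \emph{complete $K$-spectral set} for $A$ if
\[
\|F(A)\|\le K\|F\|_X\qquad\text{for all } m\ge1 \text{ and all } F\in M_m(\Rat(X)),
\]
and a \emph{$K$-spectral set} if this is required only for $m=1$. A \emph{spectral
set} is a $1$-spectral set.

A closed disk of $\overline\C$ is a set $D=\{z:|\varphi(z)|\le1\}$, where $\varphi$ is
a M\"obius map. By von Neumann's inequality \cite{vN}, $D$ is spectral for $A$ exactly
when $\sigma(A)\subset D$ and $\|\varphi(A)\|\le1$.

\medskip
\noindent{\bf The problem.}
Let $K(n)$ be the least number $K$ such that the intersection of any $n$ disks which
are spectral for an operator is $K$-spectral for that operator. Let $K_{cb}(n)$ be the
corresponding number for complete $K$-spectral sets. Badea, Beckermann and Crouzeix
\cite{BBC} proved that
\begin{equation}\label{eq:BBC}
K(n)\le K_{cb}(n)\le n+n(n-1)/\sqrt3 ,
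\end{equation}
and with $n=2$ they settled a problem of Shields about the annulus.

The case of two disks is now understood. Tsikalas \cite{Ts22} showed that the scalar
constant of every annulus is at least $2$. The bound $K(2)\le1+\sqrt2$ of \cite{CG19}
was lowered to $2$ by the methods with which Jin \cite{Jin} and Lorist and
Schwenninger \cite{LS} proved Crouzeix's conjecture; see \cite{Jin,CG26}. Putinar and
Tsikalas \cite{PT} then obtained $K_{cb}(2)=2$, by developing OpenAI's direct proof
\cite{OAI1} of the complete Crouzeix inequality.

For $n\ge3$ the improvements of \eqref{eq:BBC} known to us concern scalar functions.
For matrices and a domain bounded by $n$ disjoint circles, Tsikalas \cite{Ts26}
obtained the bound $\frac12\big(n+\sqrt{n^2+4n-4}\,\big)$, together with a bound that
tends to $n$ as the circles move apart. Crouzeix and Greenbaum \cite{CG26} applied the
argument of \cite{LS} to convex regions from which several disks are removed. That
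argument uses the commutativity of the functional calculus in a way that is not
available for matrix-valued functions.

\medskip
\noindent{\bf The main result.}
We prove the following complete bound. The boundary circles may cross or touch, and
the intersection need not be connected.

\begin{theorem}\label{thm0}
Let $D_1,\dots,D_n$ be closed disks of $\overline\C$ which are spectral sets for
$A\in\LH$. Then $X=D_1\cap\dots\cap D_n$ is a complete $K$-spectral set for $A$ with
\[
K\le\sqrt{n^2+1}.
\]
\end{theorem}

For three disks this is $\sqrt{10}\approx3.16$, against $3+2\sqrt3\approx6.46$ in
\eqref{eq:BBC}. For every $n\ge2$ it is also smaller than the uniform scalar bound of
\cite{Ts26}. The next statement shows how little room is left.

\begin{theorem}\label{thm1}
For every $n\ge1$ we have $K(n)=n$, and $2\times2$ matrices suffice for the lower
bound. Consequently
\[
n=K(n)\le K_{cb}(n)\le\sqrt{n^2+1}<n+\frac1{2n}.
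\]
\end{theorem}

The inequality $K(n)\le n$ is a direct application of the lemma of Lorist and
Schwenninger, in the form given in \cite[Theorem 1]{CG26}, and we claim no new idea
for it. We include the proof because its error terms are needed below.

We do not determine $K_{cb}(n)$ exactly. It equals $n$ for $n=1$, and for $n=2$ by
\cite{PT}. We expect the same for all $n$, but for $n\ge3$ the gap between $n$ and
$\sqrt{n^2+1}$ remains open.

\medskip
\noindent{\bf Tsikalas' question for circular domains.}
Every annulus has scalar constant exactly $2$, whatever its modulus. Tsikalas
\cite[Question 2.5]{Ts26} asked whether, in the same way, every domain bounded by $n$
disjoint circles has scalar constant at least $n$. (In his notation the number of
circles is $n+1$.) For three or more circles this fails for every configuration.

\begin{theorem}\label{thm2}
Let $n\ge3$, and let $D_1,\dots,D_n$ be closed disks of $\overline\C$ whose
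complements have pairwise disjoint closures. There is a constant $K<n$, depending only
on the disks, such that $X=D_1\cap\dots\cap D_n$ is $K$-spectral for every operator
for which all the $D_j$ are spectral.
\end{theorem}

The constant in \cite{Ts26} is defined with bounded holomorphic functions, for
matrices with eigenvalues in the interior of $X$. Such a matrix has an extremal
function which is continuous on $X$ \cite[Lemma 2.2]{Ts26}, and hence is a uniform
limit of functions in $\Rat(X)$. So Theorem~\ref{thm2} applies to that constant.

\medskip
\noindent{\bf Normal $\partial X$-dilations.}
We shall use the following theorem of Paulsen \cite[Theorem 9.1]{paul}. If $\theta$ is
a completely bounded unital homomorphism from a unital operator algebra into $\LH$,
there is an invertible $S\in\LH$ such that $S\theta(\cdot)S^{-1}$ is completely
contractive and $\|S\|\,\|S^{-1}\|=\|\theta\|_{cb}$. Together with Arveson's dilation
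theorem \cite[Corollary 7.8]{paul}, it turns Theorem~\ref{thm0} into a statement about
similarity.

\begin{corollary}\label{cor1}
In the situation of Theorem~\ref{thm0}, suppose that $X$ is bounded. There are an
invertible $S\in\LH$ with $\|S\|\,\|S^{-1}\|\le\sqrt{n^2+1}$ and a normal operator $N$
on a larger Hilbert space, with $\sigma(N)\subset\partial X$, such that
$f(SAS^{-1})=P_Hf(N)|_H$ for all $f\in\Rat(X)$.
\end{corollary}

\medskip
\noindent{\bf Outline of the proof and organization of the paper.}
Write $D_j=\{|\varphi_j|\le1\}$. Let $\T$ be the unit circle and $\lambda$ its
normalized length measure.

\medskip
\noindent{\it Convention.}
In proving the upper bounds of Theorems~\ref{thm0} and~\ref{thm1} we assume that $X$ is
bounded, that $\sigma(A)\subset\inte D_j$ for all $j$, and that the circles
$\partial D_j$ are distinct. This is no restriction. A M\"obius map with pole outside
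$D_1$ makes $D_1$ bounded. For $t>1$ the disks $\{|\varphi_j|\le t\}$ are spectral for
$A$ and contain $\sigma(A)$ in their interiors. The norm of a fixed $F$ on their
intersection tends to $\|F\|_X$ as $t\downarrow1$. Finally, two of these disks with the
same boundary are equal, and one of them can be discarded.

\medskip
\noindent{\it Decomposition of $F(A)$.}
The boundary of $X$ consists of the sets $\Gamma_j=X\cap\partial D_j$, each a finite
union of arcs and points. We orient $\Gamma_j$ so that $D_j$ lies on its left. Let
$\omega_j\notin D_j$ be the pole of $\varphi_j$. With $\zeta=\varphi_j(\sigma)$,
\[
\frac{d\lambda(\zeta)}{1-\bar\zeta\varphi_j(z)}
=\frac1{2\pi i}\,\frac{\varphi_j'(\sigma)\,d\sigma}{\varphi_j(\sigma)-\varphi_j(z)}
=\frac1{2\pi i}\Big(\frac1{\sigma-z}-\frac1{\sigma-\omega_j}\Big)d\sigma ,
\]
where the last fraction is omitted if $\omega_j=\infty$. For any operator $B$ with
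$\sigma(B)\subset\inte X$, Cauchy's formula therefore gives
\begin{equation}\label{eq:dec}
F(B)=c(F)\otimes I+\sum_{j=1}^n\int_{\varphi_j(\Gamma_j)}
F(\varphi_j^{-1}(\zeta))\otimes\big(I-\bar\zeta\varphi_j(B)\big)^{-1}d\lambda(\zeta).
\end{equation}
Here $c(F)=\frac1{2\pi i}\sum_j\int_{\Gamma_j}F(\sigma)(\sigma-\omega_j)^{-1}d\sigma$
is a constant matrix, and $\|c(F)\|\le c_X\|F\|_X$ with $c_X$ independent of the size
of $F$.

\medskip
\noindent{\it Comparison of two metrics.}
In \cite{BBC} each integral in \eqref{eq:dec} is split into a Poisson term and a
residual term, and the residual terms produce the quadratic part of \eqref{eq:BBC}. We
do not make this splitting. Let $\kappa$ be the best complete constant for $A$, and
let $I\le S\le\kappa I$ be the similarity given by Paulsen's theorem. An optimal
similarity is also the basic object in \cite{OAI2}. Each disk is spectral both for $A$
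and for $B=SAS^{-1}$, and the two Poisson kernels have almost the same quadratic form
on vectors that are almost extremal. This allows us to bound each of the $n$ integrals
by $1$ in the seminorm $\|(\kappa^2S^{-2}-I)^{1/2}\,\cdot\,\|$. In the same seminorm
their sum has size $\sqrt{\kappa^2-1}$.

Section~\ref{s2} contains the two lemmas on a single contraction which carry out this
comparison. Theorem~\ref{thm0} is proved in Section~\ref{s3}, and Theorem~\ref{thm1}
in Section~\ref{s4}. In Section~\ref{s5} we prove Theorem~\ref{thm2} by studying the
case of asymptotic equality in the scalar bound.

\section{Two basic lemmas}\label{s2}

Let $T$ be a contraction on a Hilbert space $E$, with spectral radius less than $1$.
Its Poisson kernel is
\begin{align*}
\mu(\zeta,T)&=(I-\bar\zeta T)^{-1}+(I-\zeta T^*)^{-1}-I\\
&=(I-\zeta T^*)^{-1}(I-T^*T)(I-\bar\zeta T)^{-1}\ge0,\qquad\zeta\in\T .
\end{align*}
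It is continuous in $\zeta$, and $\int_\T\zeta^k\mu(\zeta,T)\,d\lambda=T^k$ for
$k\ge0$. For $u,v\in L^2(\T;E)$ put
\[
\langle u,v\rangle_T=\int_\T\langle\mu(\zeta,T)u(\zeta),v(\zeta)\rangle\,d\lambda,
\qquad \|u\|_T^2=\langle u,u\rangle_T .
\]
If $\hat u(k)$ are the Fourier coefficients of $u$, we write
\[
u_+=\sum_{k\ge0}\hat u(k)\zeta^k,\qquad
u[T]=\int_\T(I-\bar\zeta T)^{-1}u(\zeta)\,d\lambda=\sum_{k\ge0}T^k\hat u(k).
\]
The first lemma expresses the familiar orthogonality in the unitary dilation of $T$.

\begin{lemma}\label{lem1}
For every $u\in L^2(\T;E)$,
\[
\|u[T]\|^2\le\|u_+\|_T^2\le\|u[T]\|^2+\|u\|_T^2 .
\]
\end{lemma}

\begin{proof}
Regard $e=u[T]$ as a constant function and put $w=u_+-e$. Then $w=w_+$ and $w[T]=0$.
For $a\in E$ and $\ell\ge0$,
\[
\langle w,\bar\zeta^\ell a\rangle_T=\sum_{k\ge0}\langle T^{k+\ell}\hat w(k),a\rangle
=\langle T^\ell w[T],a\rangle=0 .
\]
Hence $w$ is orthogonal, for $\langle\cdot,\cdot\rangle_T$, to every function whose
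Fourier coefficients of positive index vanish. Both $e$ and $u-w$ are such functions.
Thus $\|u_+\|_T^2=\|w\|_T^2+\|e\|^2$ and $\|u\|_T^2=\|w\|_T^2+\|u-w\|_T^2$, and both
inequalities follow.
\end{proof}

\begin{lemma}\label{lem2}
Let $I\le S\le\kappa I$. Suppose that $T$ and $C=STS^{-1}$ are both contractions on
$E$, with spectral radius less than $1$. Put
\[
Z=(\kappa^2S^{-2}-I)^{1/2},\qquad M=\max_{\zeta\in\T}\|(I-\bar\zeta C)^{-1}\| .
\]
If $\|u\|_{L^2}\le1$ and $\|(\kappa I-S)u\|_{L^2}\le\varepsilon$, then
\[
\|Z\,u[C]\|^2\le\|u\|_C^2+6\kappa M^2\varepsilon .
\]
\end{lemma}

\begin{proof}
Write $G(\zeta)=(I-\bar\zeta C)^{-1}$, so that $(I-\bar\zeta T)^{-1}=S^{-1}G(\zeta)S$.
Note that $M\ge1$, because the mean of $G$ is $I$.

The map $u\mapsto u_+$ is a contraction of $L^2(\T;E)$ which commutes with $S$. So
$v=u_+$ satisfies $\|v\|_{L^2}\le1$ and $\|(\kappa I-S)v\|_{L^2}\le\varepsilon$. At
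each point of $\T$,
\[
\langle S^{-1}GSv,v\rangle-\langle Gv,v\rangle
=\langle G(S-\kappa I)v,S^{-1}v\rangle+\langle Gv,S^{-1}(\kappa I-S)v\rangle .
\]
Taking twice the real part and integrating, with $\|S^{-1}\|\le1$, we get
\begin{equation}\label{eq:energy}
\|u_+\|_T^2\le\|u_+\|_C^2+4M\varepsilon .
\end{equation}
Next, $u[T]=S^{-1}\int_\T GSu\,d\lambda$. Therefore $u[T]$ and $\kappa S^{-1}u[C]$
have norm at most $\kappa M$, and their difference has norm at most $M\varepsilon$.
This gives
\begin{equation}\label{eq:value}
\|\kappa S^{-1}u[C]\|^2\le\|u[T]\|^2+2\kappa M^2\varepsilon .
\end{equation}
We now use, in this order, \eqref{eq:value}, the first inequality of Lemma~\ref{lem1}
for $T$, \eqref{eq:energy}, and the second inequality of Lemma~\ref{lem1} for $C$:
\begin{align*}
\|Z\,u[C]\|^2&=\|\kappa S^{-1}u[C]\|^2-\|u[C]\|^2\\
&\le\|u_+\|_T^2-\|u[C]\|^2+2\kappa M^2\varepsilon\\
&\le\|u_+\|_C^2-\|u[C]\|^2+6\kappa M^2\varepsilon
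\le\|u\|_C^2+6\kappa M^2\varepsilon .\qedhere
\end{align*}
\end{proof}

\section{The complete bound: proof of Theorem~\ref{thm0}}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thm0}]
We follow the convention of the introduction. Let $\kappa\ge1$ be the completely
bounded norm of the homomorphism $f\mapsto f(A)$ on $\Rat(X)$. It is finite by
\eqref{eq:dec}. Choose $S$ as in Paulsen's theorem. By polar decomposition and scaling
we may take $I\le S\le\kappa I$. Then $B=SAS^{-1}$ satisfies
$\|F(B)\|\le\|F\|_X$ for all $F$. Since $\|\varphi_j\|_X\le1$, the two operators
\[
T_j=\varphi_j(A),\qquad C_j=\varphi_j(B)=ST_jS^{-1}
\]
are contractions, and their spectral radius is less than $1$. Put
\[
Z=(\kappa^2S^{-2}-I)^{1/2},\qquad
M=\max_j\,\max_{\zeta\in\T}\|(I-\bar\zeta C_j)^{-1}\| .
\]
We let operators on $H$ act diagonally on $H^m$. This changes none of their norms, and
they then commute with scalar $m\times m$ matrices.

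Let $0<\eta<1$. Choose $m$, a matrix $F\in M_m(\Rat(X))$ with $\|F\|_X\le1$, and a
unit vector $x\in H^m$ with $\|F(A)x\|\ge\kappa-\eta$. From $F(A)=S^{-1}F(B)S$ we get
$\|Sx\|\ge\kappa-\eta$. As $(\kappa I-S)^2\le\kappa^2I-S^2$, it follows that
\[
\|(\kappa I-S)x\|\le\varepsilon:=\sqrt{2\kappa\eta}.
\]
Hence $\|\kappa S^{-1}x\|\le1+\varepsilon$ and
$\|\kappa S^{-1}F(B)x\|\ge\kappa-\eta-\varepsilon$. For small $\eta$ this gives
\begin{equation}\label{eq:Zx}
\|Zx\|^2\le2\varepsilon+\varepsilon^2,\qquad
\|ZF(B)x\|^2\ge(\kappa-\eta-\varepsilon)^2-1 ,
\end{equation}
where we used $\|F(B)x\|\le1$.

Define $u_j\in L^2(\T;H^m)$ by $u_j(\zeta)=F(\varphi_j^{-1}(\zeta))x$ on
$\varphi_j(\Gamma_j)$, and $u_j(\zeta)=0$ elsewhere. Formula \eqref{eq:dec} becomes
\begin{equation}\label{eq:sum}
F(B)x=c(F)x+\sum_{j=1}^nu_j[C_j].
\end{equation}
For $\sigma\in\Gamma_j$ the matrix $F(\sigma)$ is a contraction which commutes with
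$S$ and with $\mu(\zeta,C_j)^{1/2}$. Therefore $\|u_j\|_{L^2}\le1$,
$\|(\kappa I-S)u_j\|_{L^2}\le\varepsilon$, and
\begin{equation}\label{eq:mass}
\|u_j\|_{C_j}^2\le\int_{\varphi_j(\Gamma_j)}\langle\mu(\zeta,C_j)x,x\rangle\,d\lambda\le1 .
\end{equation}
Lemma~\ref{lem2} yields $\|Z\,u_j[C_j]\|^2\le1+6\kappa M^2\varepsilon$. We apply $Z$
to \eqref{eq:sum}. Since $Z$ commutes with $c(F)$, the first part of \eqref{eq:Zx}
gives
\[
\|ZF(B)x\|\le c_X\,(2\varepsilon+\varepsilon^2)^{1/2}+n\,(1+6\kappa M^2\varepsilon)^{1/2}.
\]
The numbers $c_X$ and $M$ do not depend on $m$, $F$ or $x$. Letting $\eta\to0$ and
using the second part of \eqref{eq:Zx}, we conclude that $\kappa^2-1\le n^2$.
\end{proof}

\begin{rem}
The proof gives more when boundary circles cross. Keep the convention of the
introduction. By \eqref{eq:dec} with $F=1$,
\[
\sum_{j=1}^n\int_{\varphi_j(\Gamma_j)}\mu(\zeta,C_j)\,d\lambda=\rho I,\qquad
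\rho=2-2\Re c(1)-\sum_{j=1}^n\lambda(\varphi_j(\Gamma_j)).
\]
The number $\rho\le n$ does not depend on $B$. Taking for $B$ a point $z\in\inte X$,
we see that $\rho$ is the sum over $j$ of the harmonic measures of $\Gamma_j$ in $D_j$
at $z$. If we keep the middle term of \eqref{eq:mass} and apply the Cauchy--Schwarz
inequality to the sum over $j$, we obtain
\[
\kappa^2\le1+n\rho .
\]
In particular the complete bound $n$ holds whenever $\rho\le n-1/n$.
\end{rem}

\section{Scalar functions: proof of Theorem~\ref{thm1}}\label{s4}

The following lemma and its proof are due to Lorist and Schwenninger \cite{LS}; see
also \cite[Section 2]{CG26}. We only keep the terms which are discarded there.

\begin{lemma}\label{lem3}
Let $\Gamma$ be a compact set, and let $\Phi:C(\Gamma)\to\LH$ be a positive linear map
with $\Phi(1)\le nI$. Let $f\in C(\Gamma)$ with $|f|\le1$. Let $T\in\LH$ be power
bounded, and suppose that $E_k=\Phi(\bar f^k)-T^{*k}$ commutes with $T$ for all
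$k\ge1$. Suppose that $Tx=\kappa y$ and $T^*y=\kappa x$, with unit vectors $x,y$ and
$\kappa>1$. Define $\delta\ge0$ by
\[
\delta^2=\langle\Phi(|f|^2)y,y\rangle+\langle\Phi(1)x,x\rangle
-2\Re\langle\Phi(\bar f)y,x\rangle .
\]
Then
\begin{equation}\label{eq:LS1}
\delta^2+2\sum_{k\ge1}\kappa^{-k}\Big((\kappa-1)\|T^{*k}x\|^2-\sqrt n\,\delta\,\|T^{*k}x\|\Big)
\le2(n-\kappa).
\end{equation}
In particular,
\begin{equation}\label{eq:LS2}
\delta^2\Big(1-\frac n{2(\kappa-1)^2}\Big)\le2(n-\kappa).
\end{equation}
\end{lemma}

\begin{proof}
A positive map on $C(\Gamma)$ is completely positive. So the formula
$[h\otimes v,h'\otimes v']=\langle\Phi(h\overline{h'})v,v'\rangle$ defines a
semi-inner product on $C(\Gamma)\otimes H$. For $d=\bar f\otimes y-1\otimes x$ we have
$[d,d]=\delta^2$. Put $v_k=T^{*k}x$ and $\beta_k=\Re\langle E_ky,v_{k-1}\rangle$. The
sequence $(\beta_k)_{k\ge1}$ is bounded, and
\begin{equation}\label{eq:beta}
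\delta^2\le2n-2\Re\langle(T^*+E_1)y,x\rangle=2(n-\kappa)-2\beta_1 .
\end{equation}
We have $T^{*(k+1)}y=\kappa v_k$. Since $E_k$ commutes with $T$, we also have
$\langle E_kx,v_k\rangle=\kappa\langle E_ky,v_{k-1}\rangle$. Hence
\[
\Re[d,f^k\otimes v_k]=\Re\langle\Phi(\bar f^{k+1})y-\Phi(\bar f^k)x,v_k\rangle
=(\kappa-1)\|v_k\|^2+\beta_{k+1}-\kappa\beta_k .
\]
By the Cauchy--Schwarz inequality the left side is at most $\sqrt n\,\delta\|v_k\|$.
Thus
\[
\beta_1=\sum_{k\ge1}\kappa^{-k}(\kappa\beta_k-\beta_{k+1})
\ge\sum_{k\ge1}\kappa^{-k}\big((\kappa-1)\|v_k\|^2-\sqrt n\,\delta\|v_k\|\big),
\]
and \eqref{eq:beta} gives \eqref{eq:LS1}. Each bracket in the last sum is at least
$-n\delta^2/(4(\kappa-1))$, which gives \eqref{eq:LS2}.
\end{proof}

When we apply the lemma to $T=f(A)$, we may assume that vectors $x,y$ as above exist
with $\kappa=\|T\|$. Indeed, take a state of $\LH$ whose value at $T^*T$ is
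$\kappa^2$, and replace $A$ by its image in the associated GNS representation. The
cyclic vector $x$ then satisfies $T^*Tx=\kappa^2x$. The spectrum of $A$ does not
increase, the disks remain spectral, and $\|f(A)\|$ is unchanged.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
The case $n=1$ is trivial, so let $n\ge2$. We follow the convention of the
introduction, and define a positive map on $C(\partial X)$ by
\[
\Phi(h)=\sum_j\int_{\varphi_j(\Gamma_j)}h(\varphi_j^{-1}(\zeta))\,
\mu(\zeta,\varphi_j(A))\,d\lambda(\zeta).
\]
Clearly $\Phi(1)\le nI$. Let $g\in\Rat(X)$, and expand $\mu$ into its three terms in
$\Phi(\bar g)$. By \eqref{eq:dec}, the terms containing $A^*$ add up to
$g(A)^*-\overline{c(g)}I$. The other terms commute with $A$. So
$\Phi(\bar g)-g(A)^*$ commutes with $A$.

Now let $f\in\Rat(X)$ with $\|f\|_X\le1$. The operator $T=f(A)$ is power bounded by
\eqref{eq:dec}, so Lemma~\ref{lem3} applies. If $\kappa=\|T\|>n$, then
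$2(\kappa-1)^2>n$. The left side of \eqref{eq:LS2} is then nonnegative and the right
side is negative. This contradiction shows that $\|f(A)\|\le n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm1}]
Let $n\ge2$, $c_j=e^{2\pi ij/n}$ and $d=|c_1-c_2|$. For $0<r<d/2$ put
\[
D_j=\{z:|z-c_j|\ge r\}\cup\{\infty\},\qquad
A=\begin{pmatrix}0&t\\0&0\end{pmatrix},\quad t=\frac1r-1 .
\]
The operator $(c_j-A)^{-1}=c_j^{-1}I+c_j^{-2}A$ has norm at most $1+t=1/r$, so each
$D_j$ is spectral for $A$. Consider
\[
f(z)=r\sum_{j=1}^n\frac{c_j^2}{c_j-z}.
\]
On each circle $\partial D_j$, and hence on $X$, we have $|f|\le1+(n-1)r/(d-r)$. On the
other hand $\|f(A)\|\ge t\,|f'(0)|=n(1-r)$. Letting $r\to0$ gives $K(n)\ge n$.
\end{proof}

\section{Circular domains: proof of Theorem~\ref{thm2}}\label{s5}

In this section the disks are fixed and are not enlarged, so $\sigma(A)$ may meet
$\partial X$. We call $\overline\C\setminus D_j$ the $j$-th hole. After a M\"obius map
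we may assume that, for some $R>1$,
\[
\varphi_1(z)=z/R,\qquad\varphi_2(z)=1/(Rz).
\]
The closures of the other holes then lie in the annulus $R^{-1}<|z|<R$.

By partial fractions, each $g\in\Rat(X)$ is uniquely a sum $g=g_1+\dots+g_n$ with
$g_j\in\Rat(D_j)$ and $g_j(\infty)=0$ for $j\ge2$. In $\inte D_j$ the function $g_j$ is
the Cauchy integral of $g$ over $\partial D_j$. Let $z^{*j}$ be the reflection of $z$
in $\partial D_j$, and put
\[
\tilde g_j(z)=\overline{(g-g_j)(z^{*j})},\qquad\alpha g=\sum_{j=1}^n\tilde g_j .
\]
Then $\tilde g_j\in\Rat(D_j)$, and $g=g_j+\overline{\tilde g_j}$ on $\partial D_j$.
Because the circles are disjoint, $\|\tilde g_j\|_{D_j}$ and $\|g_j\|_{D_j}$ are
bounded by a fixed multiple of $\|g\|_X$. Let $\Po_jh$ be the harmonic extension to
$D_j$ of $h|_{\partial D_j}$. We have $\Po_jg=g_j+\overline{\tilde g_j}$, and therefore
\begin{equation}\label{eq:alpha}
\overline{\alpha g(z)}=\sum_{j\ne k}\Po_jg(z)\qquad\text{for }z\in\partial D_k .
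\end{equation}

Suppose that all the $D_j$ are spectral for $A$. Let $U_j$ be a unitary dilation of
the contraction $T_j=\varphi_j(A)$ on a space containing $H$ \cite[Theorem 1.1]{paul},
and let $N_j=\varphi_j^{-1}(U_j)$. This operator is normal, its spectrum lies in
$\partial D_j$, and $P_Hh(N_j)|_H=h(A)$ for $h\in\Rat(D_j)$. Let $\mathcal K_j^+$ and
$\mathcal K_j^-$ be the closed spans of the vectors $h(N_j)v$ and $\bar h(N_j)v$
respectively, for $h\in\Rat(D_j)$ and $v\in H$. Both contain $H$. Since
$h\mapsto h(A)$ is multiplicative, for such $h$ and $v$ we have
\begin{equation}\label{eq:orth}
h(N_j)v-h(A)v\perp\mathcal K_j^-,\qquad
\bar h(N_j)v-h(A)^*v\perp\mathcal K_j^+ .
\end{equation}
Finally, the positive map $\Phi(h)=\sum_jP_Hh(N_j)|_H$ on $C(\partial X)$ satisfies
$\Phi(1)=nI$ and
\begin{equation}\label{eq:Phi}
\Phi(\bar g)=g(A)^*+(\alpha g)(A),\qquad g\in\Rat(X).
\end{equation}

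\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1}, we always have $\|g(A)\|\le n\|g\|_X$. Suppose that no smaller
constant works. Then there is a sequence of pairs $(A,f)$, with $\|f\|_X\le1$, along
which $\kappa=\|f(A)\|\to n$. We suppress the index of the sequence, and all limits and
$o(1)$ terms refer to it. As in Section~\ref{s4}, we may assume that $T=f(A)$ has unit
vectors $x,y$ with $Tx=\kappa y$ and $T^*y=\kappa x$.

Lemma~\ref{lem3} applies by \eqref{eq:Phi}, with
$\delta^2=\sum_j\|\bar f(N_j)y-x\|^2$. Since $n\ge3$, we have $2(n-1)^2>n$. So
\eqref{eq:LS2} gives $\delta\to0$, and then \eqref{eq:LS1} gives $T^*x\to0$. It follows
that $\langle f(N_j)x,y\rangle\to1$, so
\begin{equation}\label{eq:near}
\|f(N_j)x-y\|\to0,\qquad j=1,\dots,n .
\end{equation}
It also follows that, uniformly for $g$ in the unit ball of $\Rat(X)$,
\begin{equation}\label{eq:w}
\langle g(A)y,x\rangle=\kappa^{-1}\langle g(A)x,T^*x\rangle\to0 .
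\end{equation}
Passing to a subsequence, we may assume two more things. First, the scalar spectral
measure of $N_j$ at $x$ converges weakly to a probability measure $\nu_j$ on
$\partial D_j$. Second, by Montel's theorem, $f_j$ converges locally uniformly in
$\inte D_j$ to a function $f_j^\infty$. Put $\nu=\frac1n\sum_j\nu_j$.

\medskip
\noindent{\bf Step 1.} \emph{For fixed $g\in\Rat(X)$ and $h\in C(\partial D_j)$,}
\begin{equation}\label{eq:step1}
\int h\,d\nu_j=\int\Po_jh\,d\nu,\qquad
\limsup\|g(A)^*x\|^2\le\int|g|^2\,d\nu .
\end{equation}
The vector $\Phi(\bar g\bar f)y-\Phi(\bar g)x$ has norm at most
$\sqrt n\,\delta\|g\|_X$. By \eqref{eq:Phi}, this means that
\[
(\kappa-1)\,g(A)^*x=(\alpha g)(A)x-(\alpha(gf))(A)y+o(1).
\]
Take the inner product with $q(A)^*x$, for a fixed $q\in\Rat(X)$. By \eqref{eq:w},
\begin{equation}\label{eq:gram}
(n-1)\langle g(A)^*x,q(A)^*x\rangle=\langle(q\,\alpha g)(A)x,x\rangle+o(1).
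\end{equation}
With $q=1$, formulas \eqref{eq:gram} and \eqref{eq:Phi} give
$\langle\Phi(g)x,x\rangle=n\langle g(A)x,x\rangle+o(1)$. Hence
\begin{equation}\label{eq:nu}
\langle g(A)x,x\rangle\to\int g\,d\nu,\qquad g\in\Rat(X).
\end{equation}
For $h\in\Rat(D_j)$, the numbers $\langle h(A)x,x\rangle$ also tend to
$\int h\,d\nu_j$. This proves the first part of \eqref{eq:step1} for such $h$ and
their conjugates, and by density for all continuous $h$.

By \eqref{eq:alpha} and the Cauchy--Schwarz inequality,
\[
|\alpha g|^2\le(n-1)\Big(\sum_{j=1}^n\Po_j|g|^2-|g|^2\Big)\qquad\text{on }\partial X .
\]
Integrating against $\nu$ and using the first part of \eqref{eq:step1}, we find
$\int|\alpha g|^2d\nu\le(n-1)^2\int|g|^2d\nu$. The second part of \eqref{eq:step1} now
follows from \eqref{eq:gram} with $q=g$, \eqref{eq:nu}, and the Cauchy--Schwarz
inequality in $L^2(\nu)$.

\medskip
\noindent{\bf Step 2.} \emph{Each $f_j^\infty$ is constant.}
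The closure of the $j$-th hole lies in $\inte D_\ell$ for all $\ell\ne j$. So
$\tilde f_j$ converges uniformly on $D_j$ to
\[
a_j(z)=\overline{\sum_{\ell\ne j}f_\ell^\infty(z^{*j})}.
\]
Consider the decomposition
\begin{equation}\label{eq:split}
f(N_j)x-y=\Big(\overline{\tilde f_j}(N_j)x-\tilde f_j(A)^*x\Big)
+\Big(f_j(N_j)x+\tilde f_j(A)^*x-y\Big).
\end{equation}
The second bracket lies in $\mathcal K_j^+$, and by \eqref{eq:orth} the first is
orthogonal to $\mathcal K_j^+$. So both tend to $0$, by \eqref{eq:near}. The squared
norm of the first bracket is
$\|\overline{\tilde f_j}(N_j)x\|^2-\|\tilde f_j(A)^*x\|^2$. Therefore
$\|\tilde f_j(A)^*x\|^2\to\int|a_j|^2d\nu_j$.

For fixed $g\in\Rat(D_j)$ we have
$\|\tilde f_j(A)^*x\|\le\|g(A)^*x\|+\|\tilde f_j-g\|_{D_j}$. We apply
\eqref{eq:step1}, and then let $g$ tend to $a_j$ uniformly on $D_j$. The result is
\[
\int\Po_j|a_j|^2\,d\nu=\int|a_j|^2\,d\nu_j\le\int|a_j|^2\,d\nu .
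\]
But $\Po_j|a_j|^2\ge|a_j|^2$ on $D_j$, and the inequality is strict throughout
$\inte D_j$ unless $a_j$ is constant. The measure $\nu$ gives mass $(n-1)/n$ to
$\inte D_j$. So $a_j$ is constant.

Thus $\sum_{\ell\ne j}f_\ell^\infty$ is constant on the $j$-th hole, and hence on the
connected set $\bigcap_{\ell\ne j}\inte D_\ell$, which contains $\inte X$. Summing over
$j$ shows that $\sum_\ell f_\ell^\infty$ is constant on $\inte X$. So each
$f_j^\infty$ is a constant $b_j$.

Put $y'=y-(b_1+\dots+b_n)x$. Since
$\tilde f_j(A)^*x=\sum_{\ell\ne j}b_\ell\,x+o(1)$, the convergence to $0$ of the second
bracket in \eqref{eq:split} now reads
\begin{equation}\label{eq:yprime}
(f_j-b_j)(N_j)x=y'+o(1),\qquad j=1,\dots,n .
\end{equation}
Moreover $\liminf\|y'\|\ge1$, because $\langle y,x\rangle\to0$ by \eqref{eq:w}.

\medskip
\noindent{\bf Step 3.} \emph{A third hole gives a contradiction.}
Fix a point $c$ in the third hole. For $j=1,2$ put $\gamma_j=\varphi_j(c)$, so that
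$|\gamma_j|<1$, and
\[
e_j=\frac{f_j-f_j(c)}{\varphi_j-\gamma_j}\in\Rat(D_j),\qquad v_j=e_j(A)x .
\]
Since $f_j(c)\to b_j$, formula \eqref{eq:yprime} gives
$(U_j-\gamma_j)e_j(N_j)x=y'+o(1)$. Hence
\[
U_je_j(N_j)x=\sum_{k\ge0}\gamma_j^kU_j^{*k}y'+o(1).
\]
The space $\mathcal K_j^-$ contains $y'$ and is invariant under $U_j^*$. So both
$U_je_j(N_j)x$ and $e_j(N_j)x$ are at distance $o(1)$ from $\mathcal K_j^-$. By
\eqref{eq:orth}, their projections onto $\mathcal K_j^-$ are $T_jv_j$ and $v_j$. As
$U_j$ is unitary, we obtain
\begin{equation}\label{eq:iso}
\|T_jv_j\|=\|v_j\|+o(1),\qquad(T_j-\gamma_j)v_j=y'+o(1),\qquad j=1,2 .
\end{equation}
The operators $A$, $A^{-1}$ and $(A-c)^{-1}$ are uniformly bounded along the sequence,
because $D_1$, $D_2$ and $D_3$ are spectral. Put $v=(A-c)^{-1}y'$. We have
\[
T_1-\gamma_1=\frac1R(A-c),\qquad T_2-\gamma_2=-\frac1{Rc}(A-c)A^{-1}.
\]
So the second relation in \eqref{eq:iso} gives $v_1=Rv+o(1)$ and $v_2=-Rc\,Av+o(1)$.
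The first relation then becomes
\[
\|Av\|=R\|v\|+o(1),\qquad\|v\|=R\|Av\|+o(1).
\]
Since $R>1$, this forces $v\to0$. Then $y'=(A-c)v\to0$, which contradicts
$\liminf\|y'\|\ge1$.
\end{proof}

\end{document}
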